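\documentclass[10pt,reqno]{amsart}
\usepackage[a4paper,centering]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trg}{trg}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lie}{Lie}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Mer}{\mathrm{Bun}_G^{\mathrm{mer}}}
\newcommand{\Isoc}{\mathrm{Isoc}}
\newcommand{\Sht}{\mathrm{Sht}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\BG}{\mathfrak B(G)}
\newcommand{\cE}{\mathcal E}
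\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\tM}{\widetilde{\mathcal M}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\WW}{\mathbb W}

\begin{document}

\title[A sharp meromorphic comparison theorem]{A sharp meromorphic comparison theorem on the Fargues--Fontaine curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gleason, Ivanov and Zillinger proved that meromorphic $G$-bundles on the Fargues--Fontaine curve are v-locally $G$-isocrystals over the ring of power-bounded functions, and that their generic Newton strata are the Fargues--Scholze charts. We determine how large the v-cover has to be. There is always a cover of relative dimension at most $\langle 2\rho,\nu_b\rangle$ over the points of type $b$. For a family that is universally open over $\Bun_G$, no cover does better at any point. The same bound is optimal for Fargues' theorem in families. We also show that each chart, after a proper cover, comes from a $G$-isocrystal on an algebraic variety of dimension $\langle 2\rho,\nu_b\rangle$. Along the way we construct flat atlases of finite type for bounded stacks of Witt vector shtukas, and we prove that meromorphic bundles have lattices pro-\'etale locally.
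\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fix a non-Archimedean local field $E$, of either characteristic, with uniformizer $\pi$ and residue field $\mathbb F_q$, and put $k=\overline{\mathbb F}_q$. Fix a connected reductive group $G$ over $E$ and a parahoric model $\cG$. For an element $b$ of the Kottwitz set $B(G)$ we write
\[d_b=\langle 2\rho,\nu_b\rangle .\]
This integer vanishes exactly when $b$ is basic.

\subsection{Motivation and context}
Over a geometric point, a theorem of Fargues identifies shtukas with Breuil--Kisin--Fargues modules. Gleason, Ivanov and Zillinger \cite{GIZ} study this phenomenon in families by means of a correspondence
\[\BG^\lozenge\xleftarrow{\ \gamma\ }\Mer\xrightarrow{\ \sigma\ }\Bun_G ,\]
where $\BG$ is the stack of $G$-isocrystals and $\Mer$ is their stack of meromorphic $G$-bundles. They prove two main theorems. The first identifies the fiber of $\gamma$ over $b$ with the space $\tM_b$ that underlies the Fargues--Scholze chart. The second, the meromorphic comparison theorem, identifies $\Mer$ with the v-sheafification of $(R,R^+)\mapsto\BG(R^\circ)$. It rests on the fact, also found by Zhang \cite{Zha}, that a $G$-bundle extends at $\infty$ after a v-cover. These results have since been used to prove that bounded stacks of shtukas are Artin v-stacks \cite{Gle26} and to compare the schematic and analytic local Langlands categories \cite{GHILZ}.

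The cover in \cite{GIZ} and \cite{Zha} is a product of points. Its residue fields are ultraproducts, so it gives no control on dimension. It is natural to ask how small the cover can be, and in particular whether a pro-\'etale cover is enough.

Shimura varieties suggest an answer. In the PEL case, pull back the universal bundle on the flag variety along the Hodge--Tate period map. On the good reduction locus it then comes from a $p$-divisible group over the power-bounded functions. The fibers of this map are governed by Igusa varieties, of dimension $d_b$ \cite{CS}. We show that $d_b$ is the answer for every group and every family, and that it cannot be lowered.

\subsection{Main results}
For a rank one point $x$ of a perfectoid space, let $C_x$ be a completed algebraic closure of its residue field. If $x'$ maps to $x$, we write $\trg(x'/x)\le d$ when $C_{x'}$ embeds over $C_x$ into the completion of a valued field of transcendence degree at most $d$ over $C_x$. The supremum of these numbers is the invariant $\operatorname{dim.trg}$ of \cite[\S21]{Sch}.

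\begin{theorem}[Theorems \ref{upper} and \ref{lower}]\label{A}
Let $S$ be an affinoid perfectoid space over $k$, let $\cE\in\Bun_G(S)$, and let $b(x)\in B(G)$ be the class of $\cE$ at $x$.
\begin{enumerate}
\item There is a v-cover $S'=\Spa(R',R'^+)\to S$, satisfying
\[\trg(x'/x)\le d_{b(x)}\quad\text{for all rank one points }x'\mapsto x,\]
with the following properties. The bundle $\cE_{S'}$ extends at $\infty$. Every meromorphic $G$-bundle over $S'$ with underlying bundle $\cE_{S'}$ comes from a $G$-isocrystal over $R'^\circ$. Every $\cG$-shtuka over $S'$ with underlying bundle $\cE_{S'}$, with leg at any untilt, comes from a Breuil--Kisin--Fargues $\cG$-module over $\WW(R'^\circ)$.
\item Suppose that $S\to\Bun_G$ is universally open. Let $S'\to S$ be any affinoid v-cover over which $\cE$ extends at $\infty$. Then every rank one point $x$ of $S$ has a preimage $x'$ with $\trg(x'/x)\ge d_{b(x)}$.
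\end{enumerate}
\end{theorem}

\begin{remark}
Some hypothesis is needed in (2), since a constant family extends without any cover. Universally open maps from strictly totally disconnected spaces cover $\Bun_G$: compose a cohomologically smooth atlas \cite[Theorem IV.1.19]{FS} with the covers of \cite[Proposition 11.24]{Sch}. Such families lift to meromorphic bundles and to shtukas, by Theorems \ref{FSfacts} and \ref{lattice}. The bound is therefore optimal for each of the three properties in (1). In particular, all three fail pro-\'etale locally near every non-basic point of such a family.
\end{remark}

Our second result refines the description of the charts. It replaces isocrystals over huge rings by one algebraic family. Recall that $\tM_b$ has dimension $d_b$. For an affine perfect scheme $X$, the sheaves $X^\diamond$, $X^\dagger$ and $X^\lozenge$ send $(R,R^+)$ to $X(R^+)$, $X(R^\circ)$ and $X(R)$.

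\begin{theorem}[Theorems \ref{chart} and \ref{algebraic}, Corollary \ref{minimal}]\label{B}
For each $b\in B(G)$ there is an affine $k$-scheme $X_b$, perfectly of finite type and of dimension $d_b$, which carries a $G$-isocrystal with the following properties.
\begin{enumerate}
\item There are an affine scheme $I_b\to X_b$ with algebraic residue field extensions, and a trivialization of the isocrystal over $I_b$, which induce a proper v-cover
\[I_b^\lozenge\times_{X_b^\lozenge}X_b^\dagger\longrightarrow\tM_b .\]
\item For $X=\coprod_{b'\le b}X_{b'}$, the following three maps are v-covers:
\[X\to\BG_{\le b},\qquad X^\diamond\to\gamma^{-1}(\BG^\lozenge_{\le b}),\qquad X^\diamond\to\Bun_G^{\le b}.\]
\item None of these three stacks is covered in this way by a $G$-isocrystal on a scheme that is perfectly of finite type and of dimension less than $d_b$.
\end{enumerate}
\end{theorem}

\subsection{Two ingredients}
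We use both main theorems of \cite{GIZ}. The two principal new ingredients are the following. The first is a local substitute for the special fiber of a Shimura variety, and it needs no minuscule hypothesis.

\begin{theorem}[Theorem \ref{atlas}]\label{C}
The scheme-theoretic stack of $\cG$-shtukas bounded by a finite union $Z$ of Schubert varieties has a faithfully flat cover by an affine scheme that is perfectly of finite type and of dimension $\dim Z$.
\end{theorem}

By \cite[Theorem 6.6]{GIZ}, a meromorphic bundle comes v-locally from a shtuka. Here, in contrast with Theorem \ref{A}(2), pro-\'etale covers are enough.

\begin{theorem}[Theorem \ref{lattice}]\label{D}
Over a strictly totally disconnected space, every meromorphic $G$-bundle comes from a $\cG$-shtuka with leg at $\pi=0$.
\end{theorem}

\begin{remark}
The statements on orbits in \S\ref{orbits} belong to the theory of central leaves and are not claimed as new. See Rapoport--Zink \cite{RZ}, Oort \cite{Oor} and Vasiu \cite{Vas}, and, for loop groups in equal characteristic, Hartl--Viehmann \cite{HV} and Viehmann--Wu \cite{VW}. We include proofs in the generality that we need. The construction in Theorem \ref{B}(1) imitates Igusa varieties. For certain charts of $\mathrm{GL}_n$ related to Lubin--Tate space, the punctured chart is described by a tower of this kind in \cite{BMR}. Proposition \ref{purity} spreads out a theorem of Ansch\"utz \cite{Ans}. The gluing along Newton strata in Theorems \ref{A}(1) and \ref{D} is inspired by Michael's selection theorems \cite{Mic}.
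\end{remark}

\section{Notation and generalities}
All schemes are perfect $k$-schemes unless we speak of a finite type model, and pfp means perfectly finitely presented. All perfectoid spaces live over $k$, and $\varpi$ denotes a pseudo-uniformizer. We write $\WW(A)$ for the $O_E$-Witt vectors and put $\breve E=\WW(k)[1/\pi]$.

\subsection{Loop groups}
Put $LG(A)=G(\WW(A)[1/\pi])$ and $K(A)=\cG(\WW(A))$. Let $K_n\subset K$ be the kernel of reduction modulo $\pi^n$, and put $e_n=\dim K/K_n$. A dot denotes the right action
\[g\cdot h=h^{-1}g\varphi(h),\]
and all quotient stacks are taken for this action. Thus $\BG=[LG/LG]$.

Fix a closed immersion $\cG\subset\mathrm{GL}_N$. Let $LG_r\subset LG$ be the affine scheme of those $g$ for which $\pi^rg$ and $\pi^rg^{-1}$ are integral. Then
\begin{equation}\label{conj}
LG_rLG_s\subset LG_{r+s},\qquad gK_{n+2r}g^{-1}\subset K_n\quad(g\in LG_r).
\end{equation}
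The quotient $\Fl_r=LG_r/K\subset\Fl=LG/K$ is the perfection of a projective scheme \cite{BS,Ric}. Hence $K_n\backslash LG_r$ is a separated pfp scheme. By \eqref{conj}, $K$ acts on it through $K/K_{n+2r}$.

We fix a representative in $LG(k)$ of each $b\in B(G)$ and again call it $b$. For $g\in LG(k)$ of class $b$ we put $d_g=d_b$. The stabilizer $G_g(E)\subset LG(k)$ of $g$ meets each $LG_r(k)$ in a compact set. Both $B(G)$ and $G_b(E)$ are independent of the algebraically closed field used to define them. So for algebraically closed fields $\kappa\subset\kappa'$ we have
\begin{equation}\label{rigid}
y\in LG(\kappa')\ \text{ and }\ b\cdot y\in LG(\kappa)\quad\Longrightarrow\quad y\in LG(\kappa).
\end{equation}

\subsection{Meromorphic bundles}
Let $\Spa(R,R^+)$ be affinoid perfectoid. Let $\cY_{[0,\infty]}\subset\Spa\WW(R^\circ)$ be the locus where $\pi\neq0$ or $[\varpi]\ne0$, and let $\cY_{(0,\infty]}$ be the locus where $\pi\ne0$. A $G$-bundle on the curve \emph{extends at $\infty$} if it comes from a $\varphi$-equivariant $G$-torsor on $\cY_{(0,\infty]}$. Put $\overline R=R^\circ/R^{\circ\circ}$. Pulling such an extension back along $\WW(R^\circ)\to\WW(\overline R)$ gives a $G$-isocrystal over $\overline R$, its \emph{reduction}. An element $g\in LG(R^\circ)$ defines a bundle $\cE_g$ that extends at $\infty$, with reduction the image of $g$ in $LG(\overline R)$. Bundles and shtukas do not depend on $R^+$.

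We write $\Sht_\cG$ for the stack of shtukas with leg at $\pi=0$, and $\Isoc_G=\BG^\lozenge$. We use the following results from \cite{GIZ}, where the original sources of (3)--(6) are also given.

\begin{theorem}\label{facts}\leavevmode
\begin{enumerate}
\item We have $\Sht_\cG=[LG^\dagger/K^\dagger]$ and $\Mer=\BG^\dagger$, and $LG^\diamond\to\Mer$ is a v-cover \cite[Proposition 6.3, Theorem 7.13]{GIZ}.
\item We have $\Isoc_G=[LG^\lozenge/LG^\lozenge]$ and $\Sht_\cG=\Mer\times_{\Isoc_G}[LG^\lozenge/K^\lozenge]$. The preimage under $\gamma$ of the stratum of $b$ is the Fargues--Scholze chart $\cM_b=[\tM_b/\underline{G_b(E)}]$ \cite[Theorems 6.6 and 6.13]{GIZ}.
\item The map $\BG_{\le b}\to\BG$ is a pfp closed immersion \cite[Theorem 6.8]{GIZ}.
\item The stratum of $b$, in $\BG$ and in $\Isoc_G$, is $[*/\underline{G_b(E)}]$ \cite[Theorem 6.8, Proposition 6.11]{GIZ}.
\item An isomorphism between bundles extends uniquely to any given extensions at $\infty$ \cite[Proposition 7.4]{GIZ}. In particular, the reduction depends only on the bundle.
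\item For $C$ complete and algebraically closed and $g\in LG(O_C)$, the class of $\cE_g$ in $B(G)$ is the class of its reduction \cite[proof of Proposition 7.19]{GIZ}.
\end{enumerate}
\end{theorem}

\begin{theorem}[Fargues--Scholze]\label{FSfacts}\leavevmode
\begin{enumerate}
\item A $G$-bundle over a strictly totally disconnected space lifts to $\tM_b$ on an open and closed neighborhood of any point where its class is $b$.
\item The map $\tM_b\to*$ is a finite composite of maps of v-sheaves whose geometric fibers are Banach--Colmez spaces $H^1(\mathcal V_i)$. Here the vector bundles $\mathcal V_i$ have negative slopes and $\sum_i\deg\mathcal V_i=-d_b$.
\end{enumerate}
\end{theorem}
\begin{proof}
The map $\cM_b\to\Bun_G$ is formally smooth \cite[\S\S IV.3--IV.4, proof of Theorem V.3.7]{FS}. So a lift over a connected component extends to an \'etale neighborhood. \'Etale covers and $\underline{G_b(E)}$-torsors split over a strictly totally disconnected space, which gives (1). Part (2) is \cite[Proposition V.3.5]{FS}.
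\end{proof}

\subsection{Strictly totally disconnected spaces}
Let $Q$ be a qcqs v-sheaf over an affinoid perfectoid space. Its rank one points form a compact Hausdorff space $Q^B$, which is a quotient of $|Q|$ \cite[\S13]{Sch}. We normalize absolute values by fixing $|\varpi|$. Closed subsheaves of $Q$ correspond to closed subsets $D\subset Q^B$, and we denote them by $Q_D$.

If $S=\Spa(R,R^+)$ is strictly totally disconnected, then $T=S^B=\pi_0(S)$ is profinite. For every closed $U\subset T$, the space $S_U=\Spa(R_U,R_U^+)$ is again strictly totally disconnected.

\begin{lemma}\label{lift}
Let $S$ be strictly totally disconnected, let $t\in T$, and let $\Spa(C,C^+)$ be the corresponding component of $\Spa(R,R^\circ)$. Let $Z$ be a pfp $k$-scheme. Every point of $Z(C)$, respectively $Z(C^+)$, lifts to $Z(R_U)$, respectively $Z(R_U^\circ)$, for some compact open $U\ni t$.
\end{lemma}
\begin{proof}
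Put $A=\varinjlim R_U$ and $A^+=\varinjlim R_U^\circ$. The ring $A^+$ is henselian along $\varpi$ and has completion $C^+$. The map $R^\circ\to C^+$ is onto, because it is onto modulo $\varpi$. The kernel $J=\bigcap\varpi^nA^+$ of $A^+\to C^+$ is also an ideal of $A$. Hence $A$ is a henselian local ring with residue field $C$, and $A^+$ is the preimage of $C^+$.

Lift a transcendence basis of $C/k$ to $A$. Since $A$ is perfect and henselian, this extends to a $k$-algebra section $C\to A$. The section maps $C^+$ into $A^+$. Now use that $Z$ is pfp.
\end{proof}

The proof also shows that $\cG$-torsors over $R$ are trivial locally on $T$, hence trivial. By smoothness the same holds over $\WW(R)$.

A $\sigma$-compact open subset of a profinite set is a disjoint union of a sequence of compact open sets, some of which may be empty. We shall glue along such decompositions as follows.

\begin{lemma}\label{glue}
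Let $f\colon M\to T$ be a continuous map to a profinite set. Let $T_0\subset T$ be closed, with $T\setminus T_0=\coprod_{n\ge1}U_n$ and $U_n$ compact open. Let $\delta\colon M\to\mathbb R_{\ge0}$ be continuous, and let $D_n\subset f^{-1}(U_n)$ be closed sets with $\sup_{D_n}\delta\to0$. Then
\[\bigl(\delta^{-1}(0)\cap f^{-1}(T_0)\bigr)\cup\bigcup_nD_n\]
is closed in $M$.
\end{lemma}
\begin{proof}
Take a point in the closure of $\bigcup D_n$. If it lies over $U_m$, it is in $D_m$. If it lies over $T_0$, it is in the closure of $\bigcup_{n\ge m}D_n$ for every $m$, so $\delta$ vanishes there.
\end{proof}

\section{Flat atlases for stacks of shtukas}
\subsection{Orbits}\label{orbits}

\begin{lemma}\label{bounded}
Only finitely many classes of $B(G)$ meet $LG_r$. There is an $r'$ such that, for every algebraically closed $\kappa$, each $g\in LG_r(\kappa)$ of class $b$ equals $b\cdot y$ for some $y\in LG_{r'}(\kappa)$.
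\end{lemma}
\begin{proof}
By Theorem \ref{facts}(3), the Newton strata of the affine scheme $LG_r$ are constructible. So there are finitely many, and each is quasi-compact. By Theorem \ref{facts}(4), the stratum of $b$ has a v-cover $\Spec A$ on which the universal element is $b\cdot y$ with $y\in LG(A)$. This $y$ lies in some $LG_{r'}(A)$. The claim follows over an extension of $\kappa$, and then over $\kappa$ by \eqref{rigid}.
\end{proof}

\begin{lemma}\label{lang}
Let $g\in LG(k)$. There are an integer $c$ and, for all large $j$, closed subgroups $K_{j+c}\subset A_j\subset A'_j\subset K_{j-c}$ such that
\[\dim A_j'/A_j=d_g\qquad\text{and}\qquad g\cdot A_j(k)=A'_j(k)g .\]
\end{lemma}
\begin{proof}
Let $\mathfrak g=\Lie\cG\otimes O_{\breve E}$, viewed inside the $N\times N$ matrices, and let $\Phi=\mathrm{Ad}(g)\varphi$ act on $\mathfrak g[1/\pi]$. In the parts of positive, zero and negative slope choose lattices with
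\[\Phi\Lambda^+\subset\Lambda^+,\qquad\Phi\Lambda^0=\Lambda^0,\qquad\Phi\Lambda^-\supset\Lambda^-.\]
Put $\Lambda=\Lambda^+\oplus\Lambda^0\oplus\Lambda^-$ and $\Lambda'=\Lambda+\Phi\Lambda$. Geometric series on $\Lambda^\pm$ and Lang's theorem on $\Lambda^0$ give $(\Phi-1)\Lambda=\Lambda'$. The length of $\Lambda'/\Lambda=\Phi\Lambda^-/\Lambda^-$ is minus the sum of the negative slopes, which is $d_g$.

Suppose that $g\in LG_r(k)$ and $\pi^c\mathfrak g\subset\Lambda\subset\Lambda'\subset\pi^{-c}\mathfrak g$. Let $j>3c+2r$. The map $h\mapsto h-1$ identifies $K_{j-c}/K_{2j-2c}$ with $\pi^{j-c}\mathfrak g/\pi^{2j-2c}\mathfrak g$. Let $A_j$ and $A'_j$ be the preimages of $\pi^j\Lambda$ and $\pi^j\Lambda'$.

Write $\theta(h)=g\varphi(h)g^{-1}$, so that $g\cdot h=h^{-1}\theta(h)g$. If $h\equiv1+\pi^j\lambda$ modulo $\pi^{2j-2c}$ with $\lambda\in\Lambda$, then $\theta(h)\equiv1+\pi^j\Phi\lambda$ modulo $\pi^{j+c+1}$. So $\theta(h)\in A'_j(k)$, and $h^{-1}\theta(h)$ has class $\pi^j(\Phi-1)\lambda$ in the abelian group $A_j'/A'_{j+1}$.

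Conversely, given $u\in A'_j(k)$, we can therefore find $h_0\in A_j(k)$ with $h_0u\theta(h_0)^{-1}\in A'_{j+1}(k)$. Repeat this to obtain $h_i\in A_{j+i}(k)$. The limit $h$ of the products $h_i\cdots h_0$ lies in $A_j(k)$ and satisfies $u=h^{-1}\theta(h)$.
\end{proof}

\begin{proposition}\label{orbit}
For every $r$ there is $n(r)\ge1$ such that the following hold for all $n\ge n(r)$ and all $g\in LG_r(k)$.
\begin{enumerate}
\item $K_n(k)g\subset g\cdot K(k)$.
\item The $K$-orbit of $g$ in $K_n\backslash LG_r$ has dimension $e_n+d_g$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work with $k$-points. Take $r'$ from Lemma \ref{bounded}. Apply Lemma \ref{lang} to the finitely many $b$ whose class meets $LG_r$, with a common $c$ and a common $j>c+2r'$. Put $n(r)=j+c+2r'$. If $g=b\cdot y$ with $y\in LG_{r'}(k)$, then \eqref{conj} gives
\[K_ng\subset(K_{j+c}b)\cdot y\subset(b\cdot A_j)\cdot y=g\cdot(y^{-1}A_jy)\subset g\cdot K .\]

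By (1), it suffices to prove (2) for one large $n$, which may depend on $g$. Take $A_j\subset A_j'$ for $g$ itself, and take $n$ with $K_n\subset A_j$. Since $K_ng\subset g\cdot A_j$, the stabilizer of $K_ng$ in $K$ lies in $(G_g(E)\cap K)A_j$. As $G_g(E)\cap K$ is compact, the stabilizer in $A_j$ has finite index in the stabilizer in $K$. The $A_j$-orbit is $K_n\backslash A'_jg$. So the $K$-orbit has dimension $\dim K/A_j+\dim A_j'/K_n=e_n+d_g$.
\end{proof}

\subsection{Slices}

\begin{definition}
A closed subscheme $W\subset LG_r$ is \emph{admissible} if for some $n$ it is the preimage of a $K$-stable closed subscheme $W_n\subset K_n\backslash LG_r$. We then put $W_m=K_m\backslash W$ for $m\ge n$, and
\[\dim[W/K]=\dim W_n-e_n .\]
\end{definition}

There are two main examples. A closed finite union $W$ of double cosets of $K$ is admissible, and $\dim[W/K]$ is the dimension of the corresponding union of Schubert varieties. For $b\in LG_r(k)$, let $W^b$ be the preimage of the closure of the orbit of $b$ in $K_{n(r)}\backslash LG_r$. By Proposition \ref{orbit}, it is the closure of $b\cdot K(k)$ and $\dim[W^b/K]=d_b$. By Theorem \ref{facts}(3), all its points have class $\le b$.

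\begin{theorem}\label{atlas}
Let $W$ be admissible. There are an affine pfp scheme $X$ of dimension $\dim[W/K]$ and a map $s\colon X\to W$ such that
\[a\colon X\times K\to W,\qquad(x,h)\mapsto s(x)\cdot h\]
is faithfully flat. In other words, $X\to[W/K]$ is faithfully flat.
\end{theorem}
\begin{proof}
Fix $n\ge n(r)$ for which $W_n$ is defined, and put $H_m=K/K_{m+2r}$ for $m\ge n$. Orbits will mean orbits of $k$-points.

\emph{Step 1: slices at level $n$.} Let $w\in W_n(k)$. Its orbit has dimension at least $e_n$. So on an affine open $U\ni w$ there are $e_n$ functions whose zero locus $X_w$ contains $w$ and meets this orbit in codimension $e_n$ at $w$.

Consider the action map $X_w\times H_n\to W_n$. Let $x\in X_w(k)$ have orbit $O$. The fiber through $(x,1)$ is isomorphic to the preimage of $X_w\cap O$ under the orbit map $H_n\to O$. Its dimension at $(x,1)$ is therefore
\[\dim H_n-\operatorname{codim}_x(X_w\cap O,O).\]
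The codimension is at most $e_n$ by Krull's theorem, and fiber dimension is upper semicontinuous on the source. After shrinking $U$, the intersection of $X_w$ with \emph{every} orbit is thus empty or of pure codimension $e_n$.

\emph{Step 2: higher levels.} The group $K_n$ is a limit of iterated extensions of vector groups. Hence the $K_n$-torsor $W\to W_n$ has a section $s$ over $U$. Let $s_m\colon U\to W_m$ be the induced section. Then $W_m|_U\cong K_n/K_m\times U$, and $K_n/K_m$ is a perfect affine space of dimension $e_m-e_n$. So $s_m(X_w)$ is cut out of $W_m|_U$ by $e_m$ equations. By Proposition \ref{orbit}(1), the orbits in $W_m$ are the preimages of the orbits in $W_n$. Hence $s_m(X_w)$ meets each of them in pure codimension $e_m$, or not at all.

\emph{Step 3: flatness.} The map $a_m\colon X_w\times H_m\to W_m$, $(x,h)\mapsto s_m(x)\cdot h$, is isomorphic to the first projection from
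\[\{(v,h)\in W_m\times H_m : v\cdot h^{-1}\in s_m(X_w)\}.\]
This scheme is defined by $e_m$ equations in an open subscheme of $W_m\times H_m$. By Step 2, its nonempty fibers over closed points have pure codimension $e_m$ in $H_m$.

Locally, choose a finite type model of $W_m$ and a smooth model of $H_m$. Raise the equations to a power of $q$ so that they are defined on the product of the models. They form a regular sequence on the smooth fibers over closed points. So their zero locus is flat over the model of $W_m$ \cite[Tag 00MG]{Sta}. The perfection of a flat map is a filtered colimit of flat maps. Hence $a_m$ is flat.

\emph{Step 4: conclusion.} The image of $a_n$ is open and contains $w$. Let $X$ be a finite disjoint union of schemes $X_w$ whose images cover $W_n$. Then $X$ meets every orbit, so each $a_m\colon X\times H_m\to W_m$ is faithfully flat. Faithful flatness is preserved by filtered colimits of rings, so $a=\varprojlim a_m$ is faithfully flat. Finally, the fibers of $a_n$ have pure dimension $\dim H_n-e_n$. This gives $\dim X=\dim W_n-e_n$.
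\end{proof}

\section{Bundles over strictly totally disconnected spaces}
In this section $S=\Spa(R,R^+)$ is strictly totally disconnected and $T=\pi_0(S)$.

\subsection{Purity}

\begin{proposition}\label{purity}
Every $\cG$-torsor on $\cY_{[0,\infty]}$ is trivial.
\end{proposition}
\begin{proof}
Put $u=\pi/[\varpi]$. Let $A_1$ be the $[\varpi]$-adic completion of $\WW(R^\circ)[u]$. Let $A_2$ and $A_{12}$ be the $\pi$-adic completions of $\WW(R^\circ)[u^{-1}]$ and $\WW(R^\circ)[u^{\pm1}]$. The space $\cY_{[0,\infty]}$ is the union of the affinoids with rings $A_1[1/[\varpi]]$ and $A_2[1/\pi]$, glued along $A_{12}[1/\pi]$.

We first claim that each $g\in\cG(A_{12})$ with $g\equiv1$ modulo $\pi$ lies in $\cG(A_1)\cG(A_2)$. For $n\ge1$, the module $\pi^nA_{12}/\pi^{n+1}A_{12}$ is spanned over $\WW(R^\circ)$ by the monomials $\pi^i[\varpi]^j$ with $i,j\in\mathbb Z$ and $i+j=n$. Such a monomial lies in $[\varpi]^nA_1$ if $i\ge0$, and in $\pi^nA_2$ if $j\ge0$. Suppose that $g\equiv1$ modulo $\pi^n$. By smoothness of $\cG$, there are $g_1\in\cG(A_1)$ and $g_2\in\cG(A_2)$, trivial modulo $[\varpi]^n$ and $\pi^n$ respectively, with $g_1^{-1}gg_2^{-1}\equiv1$ modulo $\pi^{n+1}$. Iterating proves the claim.

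The proposition is local on $T$. Fix $t\in T$, with component $\Spa(C,C^+)$ in $\Spa(R,R^\circ)$. Over this component the torsor is trivial. Indeed, it comes from the punctured spectrum of $\WW(C^+)$ by \cite[Theorem 3.8]{Ked}, and parahoric torsors there are trivial by \cite[Theorem 1.1 and \S11]{Ans}.

Form the three rings above for $R_U^\circ$, and take the colimit over compact open $U\ni t$. The colimits are henselian along $[\varpi]$, $\pi$ and $\pi$ respectively. Their completions are the corresponding rings for $C^+$, because
\[\varinjlim_U\WW(R_U^\circ)/(\pi^n,[\varpi]^n)=\WW(C^+)/(\pi^n,[\varpi]^n).\]
If a ring $A$ is henselian along a non-zero-divisor $f$, then the $A[1/f]$-points of a smooth affine scheme are dense in its $\widehat A[1/f]$-points \cite[Proposition 5.4.21]{GR}. So, for some $U$, the torsor has sections over the two affinoids which approximate the given trivialization at $t$. If the approximation is close enough, the transition function is integral and congruent to $1$ modulo $\pi$ at $t$. By the description of the completions, the same holds over a smaller $U$. The claim now trivializes the torsor over $U$.
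\end{proof}

\begin{corollary}\label{BKF}
Consider a $\cG$-shtuka over $S$ with leg at the untilt $\xi=0$. If its $G$-bundle extends at $\infty$, then the shtuka is given by an element of $\cG(\WW(R^\circ)[1/\xi])$. In particular, if $\xi=\pi$, it lifts to $LG^\dagger(S)$.
\end{corollary}
\begin{proof}
The shtuka agrees with its $G$-bundle near $\infty$. Glue it there to the extension, and trivialize the resulting torsor on $\cY_{[0,\infty]}$. After multiplication by a power of $\xi$, the entries of Frobenius and of its inverse are global functions on $\cY_{[0,\infty]}$. These functions form the ring $\WW(R^\circ)$, by \cite[Theorem 3.8]{Ked} and the regularity of the sequence $\pi,[\varpi]$.
\end{proof}

\subsection{Lattices}

\begin{theorem}\label{lattice}
Every $\mathcal F\in\Isoc_G(S)$ lifts to $[LG^\lozenge/K^\lozenge](S)$. Consequently, $\Sht_\cG(S)\to\Mer(S)$ is essentially surjective.
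\end{theorem}
\begin{proof}
The second statement follows from the first by Theorem \ref{facts}(2). Let $F\to S$ be the v-sheaf of lifts of $\mathcal F$, and call its sections \emph{lattices}. We construct local lattices one Newton stratum at a time, keeping them uniformly bounded.

Choose a strictly totally disconnected v-cover $S''\to S$ over which $\mathcal F$ comes from $LG(R'')$. This gives a lattice $\Lambda''$ over $S''$ and an isomorphism $F\times_SS''\cong\Fl^\lozenge\times S''$. In particular $F\to S$ is separated.

The \emph{distance} of two lattices over a geometric point is the least $r$ for which their relative position lies in $LG_r$. It is a metric by \eqref{conj}. Over an affinoid it is bounded, and the condition $\dist\le r$ is closed. Let $c$ bound the distance of the two pullbacks of $\Lambda''$ to $S''\times_SS''$.

A lattice over $S_1\to S$ has \emph{size at most $r$} if it is within distance $r$ of $\Lambda''$ on all of $S_1\times_SS''$. Let $F_r\subset F$ be the image of $\Fl_r^\lozenge\times S''$, which is a qcqs v-sheaf. Lattices of size at most $r$ are sections of $F_r$, and sections of $F_r$ have size at most $r+c$.

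Let $T_b$ and $T_{\le b}$ be the subsets of $T$ where $\mathcal F$ has class $b$ and class $\le b$. Finitely many $T_b$ are nonempty. The set $T_{\le b}$ is closed with $\sigma$-compact complement, since its preimage in $S''$ is the zero locus of finitely many functions.

\emph{Step 1. There is an $a$ such that every $t\in T_b$ has a compact open neighborhood $T_1$ in $T_b$ for which $S_{T_1}$ carries a lattice of size at most $a$.}

By Theorem \ref{facts}(4), $\mathcal F$ is isomorphic to $b$ over any such $S_{T_1}$. This gives constant lattices $\Lambda_j$ indexed by $j\in G_b(E)/(G_b(E)\cap K(k))$. By Lemma \ref{bounded} there is an $a'$, independent of $b$ and $T_1$, such that at each point of $S''$ over $T_1$ the lattice $\Lambda''$ is within distance $a'$ of some $\Lambda_j$. Only finitely many $j$ occur, because the distance from $\Lambda''$ to a fixed $\Lambda_j$ is bounded over $T_1$.

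Let $Z_j\subset T_1$ be the image of the locus $\dist(\Lambda_j,\Lambda'')\le a'$. These sets form a finite closed cover of $T_1$. Shrink $T_1$ so that every nonempty $Z_j$ contains $t$. On $Z_j$, the lattice $\Lambda_j$ has size at most $a'+c$. So any two of the lattices that occur have distance at most $2(a'+c)$ at $t$, and hence everywhere. Each of them thus has size at most $a=3(a'+c)$ on $T_1$.

\emph{Step 2: gluing.} Number the classes that occur as $b_1,\dots,b_m$, with larger classes first. The sets $V_i=T_{b_1}\cup\dots\cup T_{b_i}$ are open and $\sigma$-compact. We prove by induction that there is an $a_i$ such that every point of $V_i$ has a compact open neighborhood in $T$ carrying a lattice of size at most $a_i$. For $i=m$ this proves the theorem. Start with $V_0=\emptyset$ and $a_0=0$. For the inductive step put
\[r_1=a+c+a_{i-1},\qquad r=r_1+a_{i-1},\qquad a_i=r+c .\]

Let $t\in T_{b_i}$. Replace $T$ by a compact open neighborhood of $t$ in $V_i$, so small that the closed set $T_0=T\cap T_{b_i}$ carries a lattice $L_0$ of size at most $a$. Write $T\setminus T_0=\coprod_{n\ge1} U_n$ with $U_n$ compact open.

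The set $D_0=L_0(T_0)$ is closed in $F_r^B$. Its preimage in $(\Fl_r^\lozenge\times S'')^B$ is the graph of a section over the preimage of $T_0$. A graph is locally cut out by finitely many equations, so this preimage has $\sigma$-compact complement. The same then holds for $D_0$. Hence $D_0$ is the zero set of a continuous function $\delta\ge0$ on $F_r^B$.

For $y\in T$, let $\epsilon(y)$ be the minimum of $\delta$ on the fiber of $F_a^B$ over $y$. Let $\eta>0$. At each rank one point $y''$ of $S''$ over $T_0$, the lattice $L_0$ is a point of $\Fl_a(C_{y''})$. By Lemma \ref{lift} it extends to a section of $\Fl_a^\lozenge$ near $y''$, and we may assume that $\delta<\eta$ on this section. Since $\pi_0(S'')\to T$ is closed and surjective, $\epsilon<\eta$ on a neighborhood of $T_0$. This neighborhood contains almost all $U_n$. Thus $\epsilon_n=\sup_{U_n}\epsilon$ tends to $0$.

Now let $y\in U_n$. By induction there is a lattice of size at most $a_{i-1}$ near $y$. Its underlying $\cG$-torsor is a torsor over the Witt vectors \cite[\S6.1]{GIZ}, hence trivial. So near $y$ it identifies $F$ with $\Fl^\lozenge$, in such a way that
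\[F_a\subset\Fl_{r_1}^\lozenge\subset F_r .\]
The open set $\{\delta<\epsilon_n+1/n\}$ therefore meets the Berkovich analytification of $\Fl_{r_1}$ over $C_y$. It contains a $C_y$-point of $\Fl_{r_1}$, because such points are dense. By Lemma \ref{lift} this point extends to a local section. By compactness of $U_n$ we obtain $L_n\in F_r(S_{U_n})$ on which $\delta<\epsilon_n+1/n$.

By Lemma \ref{glue}, $D=D_0\cup\bigcup_nL_n(U_n)$ is closed in $F_r^B$. Sections of a separated map are closed immersions. So the qcqs sheaf $(F_r)_D$ restricts over $T_0$ and over $U_n$ to the images of $L_0$ and $L_n$. Thus $(F_r)_D\to S$ is bijective on geometric points, and it is an isomorphism by \cite[Lemma 12.5]{Sch}. Its inverse is a lattice of size at most $a_i$.
\end{proof}

\section{Algebraic covers of the Fargues--Scholze charts}
Fix a map $s\colon X_b\to W^b$ as in Theorem \ref{atlas}, so that $\dim X_b=d_b$. The analogue of the Igusa variety is the affine scheme
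\[I_b=\{(h,x)\in K\times X_b : b\cdot h=s(x)\}.\]
By \eqref{rigid}, the map $I_b\to X_b$ induces algebraic extensions of residue fields. So every residue field of $I_b$ has transcendence degree at most $d_b$ over $k$.

By Theorem \ref{facts}(2), $\tM_b$ is the fiber of $\Sht_\cG\to[LG^\lozenge/K^\lozenge]$ over $b$. Pulling back $LG^\dagger\to\Sht_\cG$ gives a $K^\dagger$-torsor $P_b\to\tM_b$, with
\[P_b(R,R^+)=\{h\in K(R): b\cdot h\in LG(R^\circ)\}.\]
The bundle attached to $h$ is $\cE_{b\cdot h}$. Since $W^b$ is closed, we have $b\cdot h\in W^b(R^\circ)$. Put
\[Q_b=P_b\times X_b^\dagger,\qquad Y_b=\{(h,x)\in Q_b:b\cdot h=s(x)\}=I_b^\lozenge\times_{X_b^\lozenge}X_b^\dagger .\]

\begin{theorem}\label{chart}
The maps $Q_b\to\tM_b$ and $Y_b\to\tM_b$ are proper v-covers.
\end{theorem}
\begin{proof}
For $S=\Spa(R,R^+)$, put $\mathbb D_S=(\mathbb A^{\mathbb N})^\dagger\times S$. It is represented by $R\langle z_1^{1/q^\infty},z_2^{1/q^\infty},\dots\rangle$, with the smallest ring of integral elements containing $R^+$. So it is affinoid perfectoid and proper over $S$. The sheaf $(K\times X_b)^\dagger\times S$ is closed in $\mathbb D_S$. Since $Q_b\to\tM_b$ is v-locally of this form, it is proper. The subsheaf $Y_b\subset Q_b$ is closed.

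A proper map that hits every rank one point is a v-cover \cite[Lemma 12.11]{Sch}. So consider $h\in P_b(C,O_C)$ with $C$ complete and algebraically closed. By Theorem \ref{atlas} we can write $b\cdot h=s(x)\cdot u$ with $(x,u)\in(X_b\times K)(A)$, for a faithfully flat $O_C$-algebra $A$. The Banach algebra $\widehat A[1/\varpi]$ is nonzero, so $A$ maps to $O_{C'}$ for a complete extension $C'/C$. Then $(hu^{-1},x)\in Y_b(C',O_{C'})$ has the same image in $\tM_b$ as $h$.
\end{proof}

\begin{theorem}\label{algebraic}
Let $X=\coprod_{b'\le b}X_{b'}$, an affine pfp scheme of dimension $d_b$. The maps $X\to\BG_{\le b}$, $X^\diamond\to\gamma^{-1}(\BG_{\le b}^\lozenge)$ and $X^\diamond\to\Bun_G^{\le b}$ are v-covers.
\end{theorem}
\begin{proof}
Let $A=\prod_i V_i$ be a product of valuation rings with algebraically closed fraction fields $\kappa_i$. Let $g=(g_i)\in LG(A)$ have the same class $b'$ over every $\kappa_i$. By Lemma \ref{bounded}, there are an $r'$ and elements $y_i\in LG_{r'}(\kappa_i)$ with $g_i\cdot y_i=b'$. Since $\Fl_{r'}$ is proper and $V_i$ is strictly henselian, $y_i=z_ih_i$ with $z_i\in LG_{r'}(V_i)$ and $h_i\in K(\kappa_i)$. Then
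\[g_i\cdot z_i=b'\cdot h_i^{-1}\in LG(V_i)\cap W^{b'}(\kappa_i)=W^{b'}(V_i).\]
The schemes $LG_{r'}$ and $W^{b'}$ are affine. So $z=(z_i)$ lies in $LG(A)$, and $g\cdot z\in W^{b'}(A)$.

Any point of $\BG_{\le b}$ is v-locally given by such a $g$ with $b'\le b$, after a finite partition of the index set \cite[Lemma 6.2]{BS}. Together with Theorem \ref{atlas}, this shows that the first map is a v-cover.

By Theorem \ref{facts}(1), any point of $\gamma^{-1}(\BG_{\le b}^\lozenge)$ is v-locally given by such a $g$ over $A=R^+$, where $\Spa(R,R^+)$ is a product of points. The functor $\diamond$ preserves v-covers \cite[Proposition 3.7]{Gle24}. So the second map is a v-cover.

Finally, $\sigma$ maps $\gamma^{-1}(\BG_{\le b}^\lozenge)$ into $\Bun_G^{\le b}$ by Theorem \ref{facts}(6). This map is a v-cover by Theorem \ref{FSfacts}(1).
\end{proof}

\section{The sharp comparison theorem}
\subsection{The upper bound}
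Pulling back $Y_b\to\tM_b$ already gives a cover of dimension at most $d_b$ near a point of class $b$. At nearby points of a smaller class $b'$ we want the bound $d_{b'}$. We therefore use $Y_b$ only over the stratum of $b$, and we let smaller covers of the other strata converge to it.

Enumerate the countable ring $\cO(W^b)$ as $f_1,f_2,\dots$. For a map $S\to\tM_b$ from an affinoid perfectoid space, put $Q=Q_b\times_{\tM_b}S$ and $Y=Y_b\times_{\tM_b}S$. The formula
\[\delta(h,x)=\sup_i\ 2^{-i}\,|f_i(b\cdot h)-f_i(s(x))|\]
defines a continuous function on $Q^B$, since the absolute values are at most $1$. Its zero set is $Y^B$.

\begin{lemma}\label{approx}
Let $S'=\Spa(R',R'^+)\to S$ be strictly totally disconnected, and suppose that the induced $G$-bundle over $S'$ extends at $\infty$. For every $\eta>0$ there is an $S$-map $S'\to Q$ on which $\delta<\eta$.
\end{lemma}
\begin{proof}
By Corollary \ref{BKF}, the map $S'\to\tM_b$ lifts to some $h\in P_b(S')$. Put $g=b\cdot h\in W^b(R'^\circ)$, and choose $i_0$ with $2^{-i_0}<\eta$. Consider the equations
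\[f_i(g\cdot u)=f_i(s(x))\qquad(i\le i_0)\]
in the unknowns $(u,x)\in K\times X_b$. They depend only on $u$ modulo some $K_m$.

Let $\Spa(C,C^+)$ be a component of $\Spa(R',R'^\circ)$. By Theorem \ref{atlas}, the equations have a solution in a faithfully flat $C^+$-algebra, hence in a valuation ring dominating $C^+$. A finite system of equations over $C^+$ with such a solution has a solution in $C^+$ itself. This is the model completeness of algebraically closed valued fields \cite{Rob}.

By Lemma \ref{lift}, the solution lifts to a point of $(K/K_m\times X_b)(R'^\circ_U)$ on a neighborhood $U$ of the component. By smoothness of $\cG$, it lifts further to $(u,x)\in(K\times X_b)(R'^\circ_U)$. Then $(hu,x)$ is a map $S'_U\to Q$. We have $\delta<\eta$ at the given component, and so on a smaller $U$. Conclude by compactness.
\end{proof}

\begin{theorem}\label{upper}
Part (1) of Theorem \ref{A} holds, and $S'$ can be taken strictly totally disconnected.
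\end{theorem}
\begin{proof}
Call a v-cover $S'\to S$ \emph{good} if $S'$ is strictly totally disconnected, $\cE_{S'}$ extends at $\infty$, and $\trg(x'/x)\le d_{b(x)}$ for all rank one points $x'\mapsto x$. A good cover has the required property for shtukas by Corollary \ref{BKF}. It then has the required property for meromorphic bundles by Theorem \ref{lattice}. So we need only construct a good cover.

Pro-\'etale covers do not change the fields $C_x$. We may therefore assume that $S$ is strictly totally disconnected, and work locally on $T=\pi_0(S)$. We show that a good cover exists near any point of class $b$. There are finitely many classes below $b$, so by induction we may assume this for all $b'<b$.

By Theorem \ref{FSfacts}(1), we may shrink $S$ so that $\cE$ lifts to $\tM_b$. Define $Q$, $Y$ and $\delta$ as above. By Theorem \ref{facts}(6), all points of $T$ have class $\le b$. Let $T_0\subset T$ be the set where the class is $b$.

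The locus in $W^b$ of class $<b$ is cut out by finitely many functions $\psi_1,\dots,\psi_l$. By Theorem \ref{facts}(6), the preimage of $T\setminus T_0$ in $Q^B$ is $\{\max_j|\psi_j(b\cdot h)|<1\}$. Hence $T\setminus T_0$ is open and $\sigma$-compact. Write it as $\coprod_{n\ge1}U_n$ with $U_n$ compact open.

By induction, each $S_{U_n}$ has a good cover $S'_n$. By Lemma \ref{approx}, there is an $S$-map $S_n'\to Q$ on which $\delta<1/n$. Let $D_n\subset Q^B$ be its image, and put
\[D=Y^B|_{T_0}\cup\bigcup_nD_n .\]
This set is closed by Lemma \ref{glue}, and it maps onto $T$ by Theorem \ref{chart}. So the proper map $Q_D\to S$ is a v-cover.

We now pass to a perfectoid space. The sheaf $Q$ is a quasi-compact subsheaf of $(K\times X_b)^\lozenge\times S$. Multiply each of the countably many functions on $K\times X_b$ by a power of $\varpi$, so that it becomes power-bounded on $Q$. This gives an injection $Q\to\mathbb D_S$, which is proper and hence a closed immersion. Choose an affinoid pro-\'etale cover $\widetilde{\mathbb D}\to\mathbb D_S$ by a strictly totally disconnected space \cite[Lemma 7.18]{Sch}. Let $S'\subset\widetilde{\mathbb D}$ be the preimage of $Q_D$. It is strictly totally disconnected and covers $S$. It maps to $P_b$, so $\cE_{S'}$ extends at $\infty$.

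It remains to bound the residue fields. Let $x'\in S'$ be a rank one point, with images $v\in D$ and $x\in T$. Then $C_{x'}$ is the completed algebraic closure of the field generated over $C_x$ by the coordinates of $v$. If $v\in D_n$, then $C_{x'}$ embeds over $C_x$ into $C_{x''}$ for a point $x''$ of $S'_n$. So $\trg(x'/x)\le d_{b(x)}$. Otherwise $x\in T_0$ and $v\in Y^B$. The coordinates of $v$ then come from a point of $I_b$, and so $\trg(x'/x)\le d_b=d_{b(x)}$.
\end{proof}

\subsection{The lower bound}
Fix $b\in B(G)$ and a complete algebraically closed field $C_0$ with residue field $k_0$. Fix also a $k$-algebra section $k_0\to O_{C_0}$. We first use the description of $\cM_b$ as a Newton stratum to find an isocrystal that needs $d_b$ parameters.

\begin{lemma}\label{generic}
There are a complete algebraically closed extension $L/C_0$ and an element $h\in K(L)$ such that $g=b\cdot h$ lies in $LG(O_L)$ and has the following property. Let $L'/L$ be a complete algebraically closed extension and $A\subset O_{L'}$ a perfect $k_0$-subalgebra. If the image of $g$ in $\BG(O_{L'})$ comes from $\BG(A)$, then $\trdeg_{k_0}A\ge d_b$.
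\end{lemma}
\begin{proof}
Let $\mathcal V$ be a bundle with negative slopes and degree $-d$ over a geometric point $\Spa C$. Then $H^1(\mathcal V)$ is the quotient of a product $\prod_{j=1}^d(\mathbb A^1_{C^{\sharp_j}})^\lozenge$ of affine lines over untilts of $C$ by a free action of a finite-dimensional $E$-vector space. Indeed, decompose $\mathcal V$ into stable summands, and write each as the pushforward of a line bundle from the curve for an unramified extension of $E$. For $\cO(-d)$, use the exact sequence $0\to\cO(-d)\to\cO\to\bigoplus_{j=1}^d\cO_{\infty_j}\to0$ attached to $d$ distinct points.

Climb the tower of Theorem \ref{FSfacts}(2), starting from $C_0$. In each affine line in turn, take the Gauss point over the field constructed so far, and pass to the tilt of the completed algebraic closure of its residue field. We obtain a field $L_0$ and a point $y\in\tM_b(L_0)$. The residue field of $L_0$ has transcendence degree $d_b$ over $k_0$.

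Suppose that $C_1\supset C_0$ is a complete algebraically closed subfield of an extension of $L_0$, and that $y$ is defined over $C_1$. We claim that $L_0\subset C_1$. A torsor under a locally profinite group over $\Spa C_1$ has all its geometric points defined over $C_1$. So at each stage of the tower the chosen point of the product of affine lines is defined over $C_1$. The claim follows by induction.

Choose $L\supset L_0$ and $h\in P_b(L,O_L)$ above $y$. Given $L'$ and $A$, let $C_1\subset L'$ be the completed algebraic closure of $C_0(A)$. The isocrystal over $A$ defines a meromorphic bundle over $C_1$, which over $L'$ becomes the image of $y$. By Theorem \ref{facts}(2), it is a point of $\cM_b(C_1)$. As $\tM_b\to\cM_b$ is a $\underline{G_b(E)}$-torsor, $y$ is defined over $C_1$. Thus $L_0\subset C_1$. Comparing residue fields gives $d_b\le\trdeg_{C_0}C_0(A)\le\trdeg_{k_0}A$.
\end{proof}

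We rescale $g$ to obtain a test family. Any two valued extensions of the trivially valued field $k_0$ embed in a common one. So for each $n\ge1$ there are a complete algebraically closed extension $C_n/C_0$ and a $k_0$-embedding
\[\iota_n\colon L\to C_n\qquad\text{with}\qquad|\iota_n(a)|=|a|^{1/n}.\]
It is not required to be $C_0$-linear. Put $\widetilde R^\circ=\prod_n O_{C_n}$ and $\widetilde S=\Spa(\widetilde R^\circ[1/\varpi],\widetilde R^\circ)$, where $\varpi\in C_0$. The components of $\widetilde S$ are indexed by the ultrafilters on $\mathbb N$, and the principal ones are dense in $\pi_0(\widetilde S)$.

The map $\iota=(\iota_n)\colon O_L\to\widetilde R^\circ$ gives a bundle
\[\widetilde\cE=\cE_{\iota(g)}\in\Bun_G^{\le b}(\widetilde S).\]
On a non-principal component $\Spa(C_\omega,C_\omega^+)$ we have $\iota(L)\subset O_{C_\omega}$. So $\iota(h)$ identifies $\widetilde\cE$ with $\cE_b$ there.

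\begin{proposition}\label{test}
Let $\Spa(B,B^+)\to\widetilde S$ be affinoid perfectoid. Let $z$ be a rank one point that lies over a non-principal component, and that lies in the closure, in the Berkovich space, of the points over principal components. Let $A\to\overline B$ be a map of perfect $k$-algebras such that the reduction of $\widetilde\cE_B$ comes from $\BG(A)$. Then the image of $A$ in the residue field of $C_z$ generates an extension of $k_0$ of transcendence degree at least $d_b$.
\end{proposition}
\begin{proof}
Choose points $z_i$ over principal components $n(i)$, and an ultrafilter along which $z_i\to z$. Then $n(i)\to\infty$. For $f\in B^\circ$ put
\[\|f\|=\lim_i\,|f(z_i)|^{n(i)}\in[0,1].\]
This is a multiplicative non-Archimedean seminorm, and $\|\iota(a)\|=|a|$ for $a\in O_L$. It therefore defines an $O_L$-algebra map $B^\circ\to O_{L'}$, for a complete algebraically closed extension $L'/L$.

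If $|f(z)|<1$, then $\|f\|=0$. So the map factors through the image of $\overline B$ in the residue field of $C_z$. It is $k_0$-linear, and it carries the reduction of $\widetilde\cE_B$ to $g$. Now apply Lemma \ref{generic} to the $k_0$-algebra generated by the image of $A$ in $O_{L'}$.
\end{proof}

\begin{theorem}\label{lower}
Part (2) of Theorem \ref{A} holds. More precisely, $x'$ can be chosen so that the residue field of $C_{x'}$ has transcendence degree at least $d_{b(x)}$ over that of $C_x$.
\end{theorem}
\begin{proof}
Construct $\widetilde S$ for $b=b(x)$ and $C_0=C_x$. The fiber product $Z=S\times_{\Bun_G}\widetilde S$ is a locally spatial diamond \cite[Theorem IV.1.19]{FS}. By hypothesis, $Z\to\widetilde S$ is open.

Fix a non-principal component $\Spa(C_\omega,C_\omega^+)$ of $\widetilde S$, and map it to $S$ through $\Spa C_0$. The pullbacks of $\cE$ and $\widetilde\cE$ to it are both isomorphic to $\cE_b$. We thus get a map $\zeta\colon\Spa(C_\omega,C_\omega^+)\to Z$. Let $Z_0\subset Z$ be a spatial open subspace containing its image, and let $z_0\in Z_0^B$ be the image of the rank one point.

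An open neighborhood of $z_0$ in $Z_0^B$ defines an open subset of $Z$ that contains the whole image of $\zeta$. The image of this subset in $\widetilde S$ is open and contains a connected component, so it contains a principal component. Hence $z_0$ is in the closure of the points over principal components.

Choose an affinoid perfectoid v-cover $\Spa(B,B^+)\to Z_0\times_SS'$. The induced map to $Z_0^B$ is a surjection of compact Hausdorff spaces. So $z_0$ lifts to a point $z$ as in Proposition \ref{test}. Over $B$, the bundles $\widetilde\cE$ and $\cE_{S'}$ are isomorphic. By Theorem \ref{facts}(5), the reduction of $\widetilde\cE_B$ comes from $\overline{R'}$, where $S'=\Spa(R',R'^+)$. By Proposition \ref{test}, the image of $\overline{R'}$ in the residue field of $C_z$ has transcendence degree at least $d_b$ over $k_0$.

Let $x'$ be the image of $z$ in $S'$. Since $z$ lies over $z_0$, the map $\cO(S)\to C_z$ agrees with the composite $\cO(S)\to C_0\to C_z$. So $x'$ lies over $x$, and $k_0$ is the residue field of $C_x\subset C_{x'}\subset C_z$. The image of $\overline{R'}$ lies in the residue field of $C_{x'}$, which proves the precise statement. Residual transcendence degree is bounded by $\trg(x'/x)$, so Theorem \ref{A}(2) follows.
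\end{proof}

\begin{corollary}\label{minimal}
Let $X\to\BG_{\le b}$ be a map from a pfp $k$-scheme. If one of the three induced maps in Theorem \ref{algebraic} is a v-cover, then $\dim X\ge d_b$.
\end{corollary}
\begin{proof}
We may assume that $X$ is affine. By the proof of Theorem \ref{algebraic}, in all three cases $X^\diamond\to\Bun_G^{\le b}$ is a v-cover. Construct $\widetilde S$ for a field $C_0$ with $k_0=k$. Over some affinoid v-cover $\Spa(B,B^+)\to\widetilde S$, the bundle $\widetilde\cE$ comes from a map $\cO(X)\to B^+$. By Theorem \ref{facts}(5), so does its reduction.

Choose a rank one point of $\Spa(B,B^+)$ over each principal component, and let $z$ be an accumulation point of this sequence. Proposition \ref{test} with $A=\cO(X)$ gives $\dim X\ge d_b$.
\end{proof}

\end{document}
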